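\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\newcommand{\U}{\mathcal U}
\newcommand{\FC}{\mathrm{FC}}

\begin{document}
\title[On a problem of Erd\H os for long commutators]{On a problem of Erd\H os for long commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a group word $w$, call a subset $X$ of a group $w$-free if $w$ does not vanish on any tuple of distinct elements of $X$. For $w=[x,y]$, Erd\H os asked whether a group without infinite $w$-free subsets admits a bound on the sizes of the finite ones, and B. H. Neumann proved that it does. We answer the same question for all the words $[x_0,\dots,x_k]$.
\bigskip

\noindent{\it Let $k\ge1$ and $w=[x_0,\dots,x_k]$. A finitely generated group $G$ has no infinite $w$-free subset if and only if $G/Z_k(G)$ is finite, and then its $w$-free subsets have bounded size.} (Theorem \ref{main}.)
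\bigskip

\noindent{\it For every multilinear commutator word $w$ in at least three variables there is a group whose $w$-free subsets are finite but of unbounded size. For many such words, including the solubility laws of derived length at least three, the group can be taken finitely generated and residually finite.} (Theorem \ref{limits}.)
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a group $G$ contains no infinite set of pairwise non-commuting elements. Erd\H os asked whether the finite sets of this kind must then have bounded size. B. H. Neumann \cite{N76} gave a positive answer by showing that the hypothesis holds precisely when $G/Z(G)$ is finite. Later Pyber \cite{Py} proved that the index of the centre is at most exponential in the size of the largest such set.

The question can be asked about any group word $w=w(x_1,\dots,x_m)$. We call a subset $X\subseteq G$ \emph{$w$-free} if $w(g_1,\dots,g_m)\ne1$ whenever $g_1,\dots,g_m$ are distinct elements of $X$. Erd\H os's problem then reads as follows.
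\begin{itemize}
\item[(E)] {\it If all $w$-free subsets of $G$ are finite, are their sizes bounded?}
\end{itemize}
The first words to consider after $[x,y]$ are the long commutators $[x_0,\dots,x_k]$.

Several extensions of Neumann's theorem to nilpotency are known. Lennox and Wiegold \cite{LW} proved that a finitely generated soluble group is finite-by-nilpotent if and only if each of its infinite subsets contains two elements generating a nilpotent subgroup. Delizia, Rhemtulla and Smith \cite{DRS} treated finitely generated locally graded groups in which these subgroups have bounded class. Closest to the present paper is the work of Longobardi, Maj, Mann and Rhemtulla \cite{LMMR} on groups in which every infinite subset contains $k+1$ elements generating a subgroup of class at most $k$. The hypothesis in (E) is much weaker. It supplies a single equation, for an ordering of the elements that we cannot choose. For $k\ge2$ it may hold in a group having an infinite subset in which no two elements generate a soluble subgroup (see Section \ref{examples}).

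There is also a probabilistic theory. Extending a result of Shalev \cite{Sh}, Martino, Tointon, Valiunas and Ventura \cite{MTVV} showed that a finitely generated group is virtually nilpotent of class at most $k$ if the equation $[x_0,\dots,x_k]=1$ holds with positive limiting probability along a random walk. A bound on the sizes of the $w$-free subsets makes this probability positive, but the existence of such a bound is exactly what (E) asks. We are not aware of an earlier answer to (E) for $[x_0,\dots,x_k]$ with $k\ge2$.

A \emph{multilinear commutator} is either a variable or a word $[u,v]$, where $u$ and $v$ are multilinear commutators with no variable in common. We call it \emph{simple} if each of its brackets has a variable as one of its two entries. After renumbering the variables, a simple commutator in $k+1\ge2$ variables therefore has the form $[u,x_k]^{\pm1}$, where $u=u(x_0,\dots,x_{k-1})$ is simple. We always use this numbering. The basic example is $[x_0,\dots,x_k]$. The terms of the upper and lower central series of $G$ are denoted by $Z_i(G)$ and $\gamma_i(G)$.

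Our main theorem assumes nothing about solubility or finite quotients.

\begin{theorem}\label{main}
Let $k\ge1$, let $w$ be a simple commutator in $k+1$ variables, and let $G$ be a finitely generated group. The following conditions are equivalent.
\begin{enumerate}
\item Every $w$-free subset of $G$ is finite.
\item There is a finite set $S\subseteq G$ such that every infinite subset of $G$ contains distinct elements $g_0,\dots,g_k$ with $w(g_0,\dots,g_k)\in S$.
\item The group $G/Z_k(G)$ is finite.
\item The $w$-free subsets of $G$ have bounded finite size.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $w$ be as in Theorem \ref{main}, and let $G$ be any group whose $w$-free subsets are finite.
\begin{enumerate}
\item The subgroup $\gamma_{k+1}(G)$ is locally finite. If $G$ is torsion-free, it is nilpotent of class at most $k$. If $G$ is periodic, it is locally finite.
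\item If $G$ is $d$-generated and its $w$-free subsets have at most $n$ elements, then $[G:Z_k(G)]$ is bounded in terms of $d$, $k$ and $n$.
\end{enumerate}
\end{corollary}

The second theorem shows that neither finite generation nor the restriction on the word can be removed. Recall that the marginal subgroup of $w$ in $G$ consists of the elements by which any argument of $w$ may be multiplied without ever changing the value. For a simple commutator in $k+1$ variables this subgroup is $Z_k(G)$.

\begin{theorem}\label{limits}
Let $w$ be a multilinear commutator in at least three variables.
\begin{enumerate}
\item There is a countable locally finite group whose $w$-free subsets are finite but of unbounded size.
\item Suppose that some bracket of $w$ has one entry that is not simple, while its other entry is not a variable. Then there is a $3$-generated residually finite group whose $w$-free subsets are finite but of unbounded size.
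\item If $w$ is not simple, there is a finitely generated group whose $w$-free subsets have bounded size and in which the marginal subgroup of $w$ has infinite index.
\end{enumerate}
\end{theorem}

So, among multilinear commutators in two or more variables, (E) has a positive answer in all groups only for $[x,y]$. Neumann's criterion, that the marginal subgroup have finite index, is valid in finitely generated groups exactly for the simple commutators. One case is not settled here. We do not know the answer to (E) in finitely generated groups for a word $[u,v]$ with $u$ and $v$ both simple and not variables, or for the words obtained from it by further commutation with variables. The shortest of these is the metabelian law.

The case $k=1$ of Theorem \ref{main} is due to Neumann, and we claim no novelty for its specialization to the groups studied in \cite{LMMR}.

\section{A technical result}

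We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, and we regard the trivial group as nilpotent of class $0$. The elements of $G$ with finitely many conjugates form a characteristic subgroup, denoted by $\FC(G)$. This section is devoted to the following statement.

\begin{proposition}\label{sidon}
Let $k\ge1$ and let $w$ be a simple commutator in $k+1$ variables. Let $G$ be a finitely generated group in which no subgroup of finite index is nilpotent of class at most $k$. Then $G$ has an infinite subset $X$ with the following property. If $(g_0,\dots,g_k)$ and $(h_0,\dots,h_k)$ are tuples from $X$, each with distinct entries, and $w(g_0,\dots,g_k)=w(h_0,\dots,h_k)$, then $\{g_0,\dots,g_k\}=\{h_0,\dots,h_k\}$.
\end{proposition}

The proof removes one variable at a time by factoring out elements with finitely many conjugates. Inductions of this kind appear in the probabilistic arguments of \cite{Sh}, \cite{MTVV} and \cite{Pal}. In place of a measure we use an ultrafilter, so the order of the variables matters and cannot be changed. Lemma \ref{key} overcomes this difficulty.

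Let $\U$ be an ultrafilter on a set $G$. For $A\subseteq G^{l+m}$ and $a\in G^l$, put $A_a=\{b\in G^m:(a,b)\in A\}$. Define ultrafilters $\U^m$ on $G^m$ recursively. We let $\U^0$ be the only ultrafilter on the one-point set $G^0$, and for $A\subseteq G^{m+1}$ we declare that
$$A\in\U^{m+1}\iff\{t\in G:A_t\in\U^m\}\in\U .$$
A statement holds for \emph{almost all} $g\in G^m$ if the set of tuples satisfying it belongs to $\U^m$. This means that it holds for almost all $g_1$, for almost all $g_2$, \dots, for almost all $g_m$, with the quantifiers in this order. The following rules are immediate from this description.
\begin{itemize}
\item[(U1)] A set $A\subseteq G^{l+m}$ is in $\U^{l+m}$ if and only if $A_a\in\U^m$ for almost all $a\in G^l$.
\item[(U2)] Let $1\le i_1<\dots<i_l\le m$. A set $A\subseteq G^l$ is in $\U^l$ if and only if $(g_{i_1},\dots,g_{i_l})\in A$ for almost all $g\in G^m$.
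\item[(U3)] Let $\pi:G\to Q$ be a map and let $\mathcal V=\{B\subseteq Q:\pi^{-1}(B)\in\U\}$ be the image of $\U$. A subset of $Q^m$ is in $\mathcal V^m$ if and only if its preimage in $G^m$ is in $\U^m$.
\end{itemize}

The first lemma is the usual ultrafilter proof of Ramsey's theorem.

\begin{lemma}\label{ramsey}
If $\U$ is non-principal and $A\in\U^m$, there are distinct elements $a_1,a_2,\dots$ of $G$ such that $(a_{i_1},\dots,a_{i_m})\in A$ whenever $i_1<\dots<i_m$.
\end{lemma}
\begin{proof}
Say that a tuple $a$ of length $l\le m$ is good if $A_a\in\U^{m-l}$. The empty tuple is good, and the good tuples of length $m$ are the elements of $A$. If $a$ is good and $l<m$, then $(a,t)$ is good for almost all $t$.

Suppose that distinct elements $a_1,\dots,a_{n-1}$ have been chosen so that all their subsequences of length at most $m$ are good. We need $a_n$ to differ from these elements, and $(a,a_n)$ to be good for each subsequence $a$ of length less than $m$. These are finitely many conditions, and each holds for almost all elements. Hence $a_n$ exists.
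\end{proof}

Now let $G$ be a group. We call an ultrafilter on $G$ \emph{generic} if it contains no coset of a subgroup of infinite index.

\begin{lemma}\label{generic}
Every group $G$ has a generic ultrafilter. The image of a generic ultrafilter in a quotient group is generic. If a generic ultrafilter on $G$ is principal, then $G$ is finite.
\end{lemma}
\begin{proof}
By B. H. Neumann's covering lemma \cite{N54}, a group is never the union of finitely many cosets of subgroups of infinite index. The complements of such cosets therefore have the finite intersection property, and any ultrafilter containing them is generic. The second assertion holds because taking preimages in $G$ preserves cosets and indices. The third holds because a singleton is a coset of the trivial subgroup.
\end{proof}

In the next lemma the coordinate $r$ is arbitrary. When $r<m$ the element $f(g)$ is chosen after $g_r$, so genericity cannot be applied to its centralizer. We apply it to a limit of centralizers instead.

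\begin{lemma}\label{key}
Let $\U$ be a generic ultrafilter on a finitely generated group $G$, and let $1\le r\le m$. Let $f,f':G^m\to G$ be maps that do not depend on the $r$-th coordinate. If
$$f(g)^{g_r}=f'(g)$$
for almost all $g\in G^m$, then $f(g)\in\FC(G)$ for almost all $g\in G^m$.
\end{lemma}
\begin{proof}
Write $g=(a,t,b)$ with $a\in G^{r-1}$, $t\in G$ and $b\in G^{m-r}$, and write $f(a,b)$ and $f'(a,b)$ for the values of the two maps. By (U1), for almost all $a$ the set
$$T=\{t\in G: f(a,b)^t=f'(a,b)\text{ for almost all }b\}$$
belongs to $\U$. Fix such an $a$ and put
$$H=\{t\in G: f(a,b)^t=f(a,b)\text{ for almost all }b\}.$$
Since $\U^{m-r}$ is closed under finite intersections, $H$ is a subgroup of $G$.

Choose $t_0\in T$. For each $t\in T$ we have $f(a,b)^t=f(a,b)^{t_0}$ for almost all $b$, and so $tt_0^{-1}\in H$. Thus $T\subseteq Ht_0$ and $Ht_0\in\U$. As $\U$ is generic, $H$ has finite index in $G$. In particular $H$ is generated by finitely many elements $h_1,\dots,h_e$.

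Each $h_i$ commutes with $f(a,b)$ for almost all $b$. Hence, for almost all $b$, all of $h_1,\dots,h_e$ commute with $f(a,b)$. For these $b$ the centralizer of $f(a,b)$ contains $H$, and therefore $f(a,b)\in\FC(G)$. The conclusion follows from (U1) and (U2).
\end{proof}

The following fact is well known (compare \cite{DM}). We include the short proof.

\begin{lemma}\label{lift}
Let $G$ be finitely generated and $k\ge1$. If $G/\FC(G)$ has a nilpotent subgroup of finite index and class at most $k-1$, then $G$ has a nilpotent subgroup of finite index and class at most $k$.
\end{lemma}
\begin{proof}
By hypothesis there is a subgroup $L$ of finite index in $G$ such that $\gamma_k(L)\le\FC(G)$. Let $Y$ be a finite generating set of $L$. The subgroup $\gamma_k(L)$ is generated by the $L$-conjugates of the elements $[y_1,\dots,y_k]$ with $y_i\in Y$. These conjugates are finite in number and lie in $\FC(G)$. So $C=C_L(\gamma_k(L))$ has finite index in $G$, and $\gamma_{k+1}(C)\le[\gamma_k(L),C]=1$.
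\end{proof}

By a \emph{list} in $\{1,\dots,m\}$ we mean a sequence $I=(i_0,\dots,i_k)$ of distinct elements of this set, not necessarily increasing. For $g\in G^m$ we write $w(g_I)$ for $w(g_{i_0},\dots,g_{i_k})$.

\begin{lemma}\label{induction}
Let $k\ge0$, let $w$ be a simple commutator in $k+1$ variables, and let $\U$ be a generic ultrafilter on a finitely generated group $G$. Let $I$ and $J$ be lists of length $k+1$ in $\{1,\dots,m\}$ whose sets of entries are different. If $w(g_I)=w(g_J)$ for almost all $g\in G^m$, then $G$ has a nilpotent subgroup of finite index and class at most $k$.
\end{lemma}
\begin{proof}
We use induction on $k$. If $k=0$, then (U2) shows that the diagonal of $G^2$ belongs to $\U^2$. So $\U$ is principal, and $G$ is finite by Lemma \ref{generic}.

Let $k\ge1$. We first arrange that $I$ and $J$ differ in only one position. Choose an entry $r$ of $I$ that does not occur in $J$. Let $\alpha$ and $\beta$ be the increasing maps $\{1,\dots,m\}\to\{1,\dots,m+1\}$ whose images omit $r+1$ and $r$, respectively. They agree except at $r$, and so $\alpha J=\beta J$. By (U2),
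$$w(g_{\alpha I})=w(g_{\alpha J})=w(g_{\beta J})=w(g_{\beta I})$$
for almost all $g\in G^{m+1}$. The lists $\alpha I$ and $\beta I$ differ in exactly one position, and only the first contains $r$. We replace $I$, $J$ and $m$ by $\alpha I$, $\beta I$ and $m+1$.

Write $w=[u,x_k]^{\pm1}$. Let $I'$ and $J'$ be obtained from $I$ and $J$ by deleting their last entries $i_k$ and $j_k$. Put $p(g)=u(g_{I'})$ and $q(g)=u(g_{J'})$. For almost all $g$ we have
\begin{equation}\label{eq}
p(g)^{-1}p(g)^{g_{i_k}}=q(g)^{-1}q(g)^{g_{j_k}}.
\end{equation}

Suppose first that $i_k=j_k$. Then $I'$ and $J'$ have different sets of entries, and neither contains $i_k$. Equation \eqref{eq} says that $q(g)p(g)^{-1}$ commutes with $g_{i_k}$. We apply Lemma \ref{key} to the coordinate $i_k$, with $f=f'=qp^{-1}$. It shows that $u(g_{I'})$ and $u(g_{J'})$ are congruent modulo $\FC(G)$ for almost all $g$.

Suppose next that $i_k\ne j_k$. Then $I'=J'$, and \eqref{eq} becomes $p(g)^{g_{i_k}}=p(g)^{g_{j_k}}$. Neither $p(g)$ nor the right-hand side depends on $g_{i_k}$. By Lemma \ref{key}, $u(g_{I'})\in\FC(G)$ for almost all $g$. Let $I''$ be the list obtained by adding $m$ to every entry of $I'$. By (U2), both $u(g_{I'})$ and $u(g_{I''})$ lie in $\FC(G)$ for almost all $g\in G^{2m}$. In particular they are congruent modulo $\FC(G)$.

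In both cases, (U3) and Lemma \ref{generic} show that the hypothesis of the lemma is satisfied by the word $u$, the group $G/\FC(G)$ and the image of $\U$. By induction, $G/\FC(G)$ has a nilpotent subgroup of finite index and class at most $k-1$. Lemma \ref{lift} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sidon}]
The hypothesis implies that $G$ is infinite. Choose a generic ultrafilter $\U$ on $G$, necessarily non-principal, and put $m=2k+2$. Let $A$ be the set of all $g\in G^m$ such that $w(g_I)\ne w(g_J)$ for every pair of lists $I,J$ of length $k+1$ with different sets of entries. There are finitely many such pairs. For each of them, Lemma \ref{induction} shows that the equality does not hold for almost all $g$. Since $\U^m$ is an ultrafilter, it follows that $A\in\U^m$.

Let $X=\{a_1,a_2,\dots\}$ be given by Lemma \ref{ramsey}. Any two $(k+1)$-tuples from $X$ together involve at most $m$ elements, so their entries occur in a single tuple $(a_{i_1},\dots,a_{i_m})$ with $i_1<\dots<i_m$. This tuple lies in $A$, and hence $X$ has the required property.
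\end{proof}

\section{Proof of Theorem \ref{main}}

Proposition \ref{sidon} will reduce the theorem to virtually nilpotent groups, which we consider first. For a nilpotent group $N$, let $N_i/\gamma_i(N)$ be the torsion subgroup of $N/\gamma_i(N)$. We use three standard facts (see \cite{Rob}): a finitely generated nilpotent group has a torsion-free subgroup of finite index; a finitely generated virtually nilpotent group is finitely presented; and in a torsion-free nilpotent group $a^e=b^e$ with $e\ge1$ implies $a=b$.

\begin{lemma}\label{unipotent}
Let $N$ be a normal subgroup of a group $G$ that is torsion-free and nilpotent of class at most $k$. If $[N,G]\le N_2$, then $N\le Z_k(G)$.
\end{lemma}
\begin{proof}
The subgroups $N=N_1\ge N_2\ge\dots\ge N_{k+1}=1$ are normal in $G$, so it is enough to prove that $[N_i,G]\le N_{i+1}$ for each $i$.

The map $(a_1,\dots,a_i)\mapsto[a_1,\dots,a_i]N_{i+1}$ is, in each argument, a homomorphism from $N$ to the centre of $N/N_{i+1}$. This centre is torsion-free abelian, so the map depends only on the cosets $a_jN_2$. By hypothesis $G$ fixes these cosets. Hence $G$ centralizes $\gamma_i(N)$ modulo $N_{i+1}$.

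Now let $a\in N_i$ and $g\in G$. We have $a^e\in\gamma_i(N)$ for some $e\ge1$, and therefore $(a^g)^e$ and $a^e$ are congruent modulo $N_{i+1}$. Since $N/N_{i+1}$ is torsion-free nilpotent, $a^g$ and $a$ are congruent as well.
\end{proof}

\begin{lemma}\label{action}
Suppose that $G$ satisfies condition {\rm(2)} of Theorem \ref{main}. If $N$ is a nilpotent normal subgroup of finite index in $G$, then $[N,G]\le N_2$.
\end{lemma}
\begin{proof}
Condition (2) passes to quotients, so we may assume that $N_2=1$. Then $N$ is torsion-free abelian, and we use additive module notation for calculations inside $N$.

Suppose that $v(g-1)\ne0$ for some $v\in N$ and $g\in G$. The automorphism induced by $g$ has finite order, so $g-1$ and $(g-1)^k$ have the same kernel on $N\otimes\mathbb Q$. Hence $z=v(g-1)^k$ is non-zero. After replacing $v$ by a suitable positive multiple, we may assume that the finite set $S$ contains no non-zero multiple of $z$.

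Consider the distinct elements $y_i=gv^i$ of $G$, for $i\ge1$. Direct calculation gives
$$[y_i,y_j]=(i-j)\,v(g-1),\qquad [a,y_j]=a(g-1)\quad(a\in N).$$
For distinct $i_0,\dots,i_k$ it follows that
$$w(y_{i_0},\dots,y_{i_k})=\pm(i_0-i_1)z\notin S.$$
This contradicts condition (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (4) implies (1), and (1) implies (2) with $S=\{1\}$.

Assume (2). Suppose that no subgroup of finite index in $G$ is nilpotent of class at most $k$, and let $X$ be the set given by Proposition \ref{sidon}. For each $s\in S$, at most one $(k+1)$-element subset of $X$ can be ordered so that $w$ takes the value $s$ on it. Removing these finitely many subsets from $X$ leaves an infinite set that violates (2).

Thus $G$ has a nilpotent subgroup of finite index and class at most $k$. This subgroup is finitely generated, so it contains a torsion-free subgroup $N$ that is normal and of finite index in $G$. Lemmas \ref{action} and \ref{unipotent} give $N\le Z_k(G)$, which proves (3).

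Finally, assume (3) and put $e=[G:Z_k(G)]$. A subset $X$ with more than $\max\{e,k\}$ elements contains distinct elements $g_0$ and $g_1=g_0z$ with $z\in Z_k(G)$. Then $[g_0,g_1]=[g_0,z]\in Z_{k-1}(G)$. Choose further distinct elements $g_2,\dots,g_k$ of $X$. Each of the remaining $k-1$ commutations takes us one step down the upper central series, and so $w(g_0,\dots,g_k)=1$. Hence $X$ is not $w$-free, and (4) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $H$ be a finitely generated subgroup of $G$. By Theorem \ref{main}, $H/Z_k(H)$ is finite. Baer's theorem \cite[14.5.1]{Rob} then shows that $\gamma_{k+1}(H)$ is finite. Every finite subset of $\gamma_{k+1}(G)$ lies in $\gamma_{k+1}(H)$ for some such $H$, so $\gamma_{k+1}(G)$ is locally finite. If $G$ is torsion-free, this subgroup is trivial. If $G$ is periodic, each $H$ is a finitely generated periodic virtually nilpotent group, and hence finite.

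(2) There are finitely many simple commutators in $k+1$ variables, so we may fix $w$. Let $F$ be the free group of rank $d$. Suppose that there are groups $G_i=F/R_i$, whose $w$-free subsets have at most $n$ elements, such that $[G_i:Z_k(G_i)]\to\infty$. Since $F$ is countable, we may pass to a subsequence in which each element of $F$ lies either in all but finitely many of the $R_i$ or in only finitely many of them. The elements of the first kind form a normal subgroup $R$.

To say that $n+1$ given elements of $F$ represent a $w$-free subset of size $n+1$ in $F/R$ is to say that finitely many elements of $F$ lie outside $R$. These would lie outside $R_i$ for large $i$, contrary to the choice of $G_i$. So the $w$-free subsets of $F/R$ have at most $n$ elements. By Theorem \ref{main}, $Z_k(F/R)$ has finite index, say $e$.

In particular $F/R$ is finitely presented, and $R$ is the normal closure of a finite set. Therefore $R\le R_i$ for large $i$. Then $G_i$ is a quotient of $F/R$, and $[G_i:Z_k(G_i)]\le e$. This is a contradiction.
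\end{proof}

In contrast with Pyber's theorem, the bound in Corollary \ref{cor} (2) must depend on $d$ when $k\ge2$. Let $P$ be elementary abelian of order $2^k$, let $M$ be the free $\mathbb F_2P$-module of rank $r$, and put $G=M\rtimes P$. For $g\in P$ we have $(g-1)^2=0$, so $\langle g\rangle M$ has class at most $2$. Hence a $w$-free subset meets each coset of $M$ in at most $k$ elements, and has size at most $k2^k$. On the other hand, the $k$-th power of the augmentation ideal of $\mathbb F_2P$ is spanned by the sum of the elements of $P$. It follows that $M\cap Z_k(G)$ has index $2^r$ in $M$.

\section{Proof of Theorem \ref{limits}}\label{examples}

In this section $w$ is a multilinear commutator in $m\ge3$ variables and $A$ is the alternating group of degree $5$. We fix two elements $\sigma,\tau$ that generate $A$.

Every multilinear commutator has a non-trivial value in $A$. Indeed, suppose that this is true for $u$ and $v$. The $u$-values generate the simple group $A$, so a non-trivial $v$-value fails to commute with one of them, and the claim holds for $[u,v]$.

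We also note that a multilinear commutator that is not simple contains a bracket neither of whose entries is a variable. Its values in any group $G$ therefore lie in $G''$.

\begin{lemma}\label{large}
For every $n\ge m$, some finite direct power of $A$ has a $w$-free subset of size $n$.
\end{lemma}
\begin{proof}
Choose $a_1,\dots,a_m\in A$ with $w(a_1,\dots,a_m)\ne1$. Let $\Lambda$ be the set of injective maps $\{1,\dots,m\}\to\{1,\dots,n\}$. Define $g_1,\dots,g_n\in A^\Lambda$ by setting $g_i(\lambda)=a_j$ if $i=\lambda(j)$, and $g_i(\lambda)=1$ if $i$ is not in the image of $\lambda$. For every $\lambda\in\Lambda$, the $\lambda$-coordinate of $w(g_{\lambda(1)},\dots,g_{\lambda(m)})$ is $w(a_1,\dots,a_m)\ne1$. The elements $g_i$ are distinct, because placing two equal elements in an innermost bracket would make $w$ trivial.
\end{proof}

\begin{lemma}\label{finite}
Suppose that $w$ contains a bracket $[u,v]$ or $[v,u]$, where $v$ is not a variable and all $u$-values of a group $G$ lie in $\FC(G)$. Then $G$ has no infinite $w$-free subset.
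\end{lemma}
\begin{proof}
Let $X\subseteq G$ be infinite. Substitute distinct elements of $X$ for the variables of $u$, and let $a$ be the resulting value. Since $a\in\FC(G)$, some normal subgroup $C$ of finite index centralizes $a$. Some coset of $C$ contains infinitely many elements of $X$. Substitute distinct new elements of $X$ from this coset for the variables of $v$. The resulting value lies in $C$, because $v$ is a law in the cyclic subgroups of $G/C$. So the bracket under consideration is trivial. Giving further distinct values from $X$ to the other variables, we obtain a solution of $w=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
(1) Let $G$ be the restricted direct product of countably many copies of $A$. It is countable and locally finite, and $G=\FC(G)$. Since $m\ge3$, one entry of the outermost bracket of $w$ is not a variable. By Lemma \ref{finite} all $w$-free subsets of $G$ are finite, and by Lemma \ref{large} their sizes are unbounded.

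(2) We use a diagonal product of finite wreath products. Constructions of this type go back to B. H. Neumann \cite{N37}; see also Brieussel and Zheng \cite{BZ}.

For $n\ge1$ let $W_n=A\wr\langle t_n\rangle$, where $t_n$ has order $2n$. Index the coordinates of the base group by $\mathbb Z/2n\mathbb Z$, so that conjugation by $t_n$ moves coordinate $i$ to $i+1$. Let $a_n$ have entry $\sigma$ in coordinate $0$, and let $b_n$ have entry $\tau$ in coordinate $n$, all other entries being trivial. In the Cartesian product of the groups $W_n$, put
$$a=(a_n),\qquad b=(b_n),\qquad t=(t_n),\qquad G=\langle a,b,t\rangle.$$
The group $G$ is residually finite. It maps onto every $W_n$, since $W_n=\langle a_n,b_n,t_n\rangle$. A $w$-free subset of a quotient lifts to a $w$-free subset of $G$. So Lemma \ref{large} shows that $G$ has arbitrarily large finite $w$-free subsets.

Let $K$ be generated by all the elements $a^{t^i}$ and $b^{t^i}$ with $i\in\mathbb Z$. Then $K$ is normal in $G$ with cyclic quotient, and hence $G'\le K$. The elements $a^{t^i}$ commute with one another, and so do the elements $b^{t^i}$. The components of $a^{t^i}$ and $b^{t^j}$ in $W_n$ are supported in coordinates $i$ and $n+j$, so they commute whenever $n>|i-j|$. Thus $K$ is abelian modulo the restricted direct product $D$ of the groups $W_n$. It follows that
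$$G''\le K'\le G\cap D\le\FC(G).$$
By hypothesis, $w$ contains a bracket with entries $u$ and $v$, where $u$ is not simple and $v$ is not a variable. The $u$-values lie in $G''$, so Lemma \ref{finite} shows that every $w$-free subset of $G$ is finite.

(3) Let $G=\mathbb Z\wr A$ be the regular wreath product, with base group $M$. This group is finitely generated. For each $g\in G$ the subgroup $\langle g\rangle M$ is metabelian, and so $w$ is a law in it. Hence a $w$-free subset has at most $m-1$ elements in each coset of $M$, and at most $60(m-1)$ elements altogether.

Suppose that the marginal subgroup of $w$ has finite index. Then $w$ has finitely many values in $G$. As the set of values is closed under conjugation, they all lie in $\FC(G)$. If $g\notin M$, there is $v\in M$ with $[g,v]\ne1$, and the conjugates $g^{v^i}=g[g,v]^i$ are distinct. So $\FC(G)\le M$, and $w$ is a law in $G/M\cong A$. This is impossible.
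\end{proof}

Finally, in the group of part (1) consider the elements $y_i=(\tau,\dots,\tau,\sigma,1,1,\dots)$, where $\sigma$ stands in position $i$. For $i<j$, the subgroup $\langle y_i,y_j\rangle$ projects onto the $i$-th factor $A$. So no two of these elements generate a soluble subgroup, although the group has no infinite $[x_0,\dots,x_k]$-free subset for any $k\ge2$. This is the example mentioned in the introduction.

\end{document}
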